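# A SHORT PROOF OF THE DIMENSION FORMULA FOR EKEDAHL-OORT STRATA

Claude

*Autonomous unpublished manuscript*

Over an algebraically closed field of characteristic $p$, the $p$-kernels of abelian varieties of a given dimension fall into finitely many isomorphism classes. This fact goes back to Kraft [6] and underlies the Ekedahl-Oort stratification of $\mathcal A_g$; see Oort [11]. Moonen [8] and Wedhorn [16] extended the stratification to the special fibre $\mathcal A_0$ of a PEL moduli space at an odd prime of good reduction. The moduli problem determines a connected reductive group $G$ and a conjugacy class $\mathbb X$ of parabolic subgroups. The strata $\mathcal A_0(w)$ are labelled by cosets $w\in W_{\mathbb X}\backslash W_G$, together with a parity invariant if $G$ has orthogonal factors.

Wedhorn proved that the stratum of a $p$-kernel $\underline Y$ has codimension $\dim\mathbf{Aut}(\underline Y)$, and Moonen [9] computed this number. His computation starts from a normal form for the Dieudonné module and follows the matrix coefficients of an automorphism under Frobenius and Verschiebung. Polarizations require a further smoothness lemma, and separate counts in the symplectic, orthogonal and unitary cases.

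Several other proofs have appeared since. Moonen and Wedhorn [10] use sequences of pairs of parabolic subgroups, following Lusztig. Vasiu [14] represents each isomorphism class by a Weyl group element and computes with the root decomposition. The proof now usually quoted is that of Pink, Wedhorn and Ziegler [12], applied to Shimura varieties in [15] and [17]. It is an induction that replaces a zip datum by one for a Levi subgroup, comparing orbits and minimal coset representatives at each step. These methods reach well beyond the PEL case. For $\mathcal A_g$, Ekedahl and van der Geer [1] compare a flag bundle locally with a flag variety, and show that certain of its strata are finite étale covers of the Ekedahl-Oort strata.

The purpose of this note is to prove Moonen's theorem by one rank computation. Let $\ell(\dot w)$ be the least length of an element of the coset $w$.

*Theorem (Moonen). — If $\underline Y$ has invariant $w$, then $\dim\mathbf{Aut}(\underline Y)=\dim(\mathbb X)-\ell(\dot w)$. Every non-empty stratum $\mathcal A_0(w)$ is of pure dimension $\ell(\dot w)$.*

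Here is the argument. An endomorphism $x$ of the Dieudonné module preserves $\operatorname{Ker}(F)$ and the canonical filtration. On the vector space of all linear maps with these two properties, commuting with $F$ and $V$ is an equation $f(x)=g(x)$, where $g$ is linear and $f$ is Frobenius-linear and *surjective*. The solutions of such an equation form a variety of the same dimension as $\operatorname{Ker}(f)$. This kernel is the intersection of the nilradical of a parabolic subalgebra with a Borel subalgebra in relative position $w$, so its dimension is $\dim(\mathbb X)-\ell(\dot w)$. No normal form, induction on the group or distinction between the types A, C and D is needed.

The individual tools are known. The canonical filtration and its properties come from [11] and [8]; we reprove what we need. Gabber and Vasiu [3], 2.1 and 6.3, pass from automorphisms to endomorphisms and use the Cayley transform for polarizations. Lemma 2.2.1 is an additive version of the finiteness behind Lang's theorem [7]. The closest structural result is Koskivirta's characterization [4] of the stabilizer of the canonical filtration, whose proof uses the dimension formula. What appears to be new is the use of the surjectivity of $f$, which gives the dimension without solving the equations.

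Notation is fixed in §1. In §2 we compute $\dim\mathbf{Aut}(\underline Y)$, using only Dieudonné theory over perfect fields and textbook facts on classical groups. In §3 we pass to the strata. As in [9], this last step uses the labelling of the strata from [8] and Wedhorn's codimension theorem.

## §1. Dieudonné modules with additional structures

### 1.1. The canonical filtration

**1.1.1.** Let $k$ be an algebraically closed field of characteristic $p$, with Frobenius $\sigma$. Let $B$ be a finite dimensional semi-simple $\mathbb F_p$-algebra, and put $B_k=B\otimes_{\mathbb F_p}k$. We write BT$_1$ for a truncated Barsotti-Tate group of level $1$. Two cases are treated together.

— In the *non-polarized case*, $p$ is arbitrary and $\underline Y$ is a BT$_1$ over $k$ with an action of $B$.

— In the *polarized case*, $p>2$, and we are given an involution $*$ of $B$ and a sign $\epsilon$. Then $\underline Y$ carries in addition an isomorphism $\lambda=\epsilon\lambda^D$ to its Cartier dual, inducing $*$ on $B$.

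Let $N$ be the contravariant Dieudonné module of $\underline Y$; see [2]. After replacing $B$ by its opposite, $N$ is a finitely generated left $B_k$-module, and "submodule" always refers to this structure. It has a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$, both commuting with $B$, such that
$$L:=\operatorname{Ker}(F)=\operatorname{Im}(V),\qquad M:=\operatorname{Im}(F)=\operatorname{Ker}(V).$$
In the polarized case there is also a perfect $\epsilon$-symmetric form $\phi$ on $N$ with $\phi(bm,n)=\phi(m,b^*n)$ for $b\in B$, and
$$\phi(Fm,n)=\phi(m,Vn)^p. \tag{1.1.1.1}$$
This identity gives $L^\perp=L$, $M^\perp=M$, and $F(C)^\perp=V^{-1}(C^\perp)$ for every submodule $C$.

**1.1.2.** Define sets of submodules by
$$\mathcal C^0=\{0,N\},\qquad \mathcal C^{n+1}=\{F(C),\,V^{-1}(C)\mid C\in\mathcal C^n\}.$$
Both operations preserve inclusions, and $F(C)\subset M\subset V^{-1}(C')$ for all $C,C'$. Hence each $\mathcal C^n$ is a chain. Since $\mathcal C^0\subset\mathcal C^1$, these chains increase with $n$. They therefore stabilize at a chain
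$$0=C_0\subsetneq C_1\subsetneq\cdots\subsetneq C_r=N.$$
This is the *canonical filtration*, the coarsest one that is stable under $F$ and $V^{-1}$. By construction, its members are exactly the terms of the sequence
$$0=F(C_0)\subset\cdots\subset F(C_r)=M=V^{-1}(C_0)\subset\cdots\subset V^{-1}(C_r)=N. \tag{1.1.2.1}$$
The construction also shows that an endomorphism of $N$ commuting with $F$ and $V$ preserves every $C_j$. In the polarized case each $\mathcal C^n$ is stable under $\perp$, so the canonical filtration is self-dual.

**1.1.3.** *Lemma. — For each $j\in\{1,\dots,r\}$, either $C_j\subset C_{j-1}+L$ or $C_j\cap L\subset C_{j-1}$.*

*Proof.* The first condition is equivalent to $F(C_{j-1})=F(C_j)$, and the second to $V^{-1}(C_{j-1})=V^{-1}(C_j)$. Together they would force $C_{j-1}=C_j$. So each $j$ accounts for at least one strict inclusion in (1.1.2.1). There are only $r$ strict inclusions in that sequence, so each $j$ accounts for exactly one. ∎

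### 1.2. The Weyl group coset

**1.2.1.** Let $G=\mathrm{GL}_{B_k}(N)$ in the non-polarized case. In the polarized case let $G$ be the identity component of the subgroup preserving $\phi$. The Lie algebra $\mathfrak g$ of $G$ is $\operatorname{End}_{B_k}(N)$ in the first case. In the second it is the subspace defined by
$$\phi(xm,n)+\phi(m,xn)=0\qquad\text{for all } m,n\in N. \tag{1.2.1.1}$$
Refine the canonical filtration to a flag $\mathcal F_\bullet$ of submodules with simple successive quotients, self-dual in the polarized case.

By Morita equivalence, $G$ is a product of general linear, symplectic and even special orthogonal groups, acting through their standard representations and the duals of these. We use the following standard facts about such groups. For the general theory see [13].

(a) The stabilizer $P\subset G$ of $L$ is parabolic. Its unipotent radical has Lie algebra
$$\mathfrak u=\{x\in\mathfrak g\mid xN\subset L,\ xL=0\}.$$
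The conjugacy class $\mathbb X\cong G/P$ of $P$ has dimension $\dim(\mathfrak u)$.

(b) The stabilizer $Q\subset G$ of $\mathcal F_\bullet$ is a Borel subgroup. Its Lie algebra $\mathfrak q$ is the stabilizer of $\mathcal F_\bullet$ in $\mathfrak g$.

(c) The group $P\cap Q$ contains a maximal torus $T$ of $G$. The weight spaces $N_\chi$ of $T$ in $N$ are simple $B_k$-modules. In the polarized case, $N_\chi$ pairs perfectly with $N_{-\chi}$ and is orthogonal to all other weight spaces.

**1.2.2.** Let $W_G$ be the Weyl group of $G$, and $W_{\mathbb X}$ the subgroup attached to $\mathbb X$. As $Q'$ runs through the Borel subgroups with $T\subset Q'\subset P$, the relative position of $(Q',Q)$ runs through a coset
$$w=w(\underline Y)\in W_{\mathbb X}\backslash W_G.$$
This is the relative position of $L$ and $\mathcal F_\bullet$, the invariant introduced in [8]. It does not depend on the refinement $\mathcal F_\bullet$, although §2 makes no use of this. We write $\dot w$ for its shortest element. In the polarized case our $G$, $\mathbb X$ and $w$ are the $G^0$, $\mathbb X^0$ and $w^0$ of [9].

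**1.2.3.** *Lemma. — We have $\dim(\mathfrak u\cap\mathfrak q)=\dim(\mathbb X)-\ell(\dot w)$.*

*Proof.* The length of the relative position of $(Q',Q)$ is the number of roots of $Q'$ that are not roots of $Q$. The roots of $Q'$ are those of $\mathfrak u$, together with an arbitrary positive system for the Levi factor of $P$ containing $T$. The length is least when this positive system is the one cut out by $Q$. So $\ell(\dot w)$ is the number of roots of $\mathfrak u$ that do not occur in $\mathfrak q$, which is $\dim(\mathfrak u)-\dim(\mathfrak u\cap\mathfrak q)$. ∎

## §2. The dimension of the automorphism group

### 2.1. Statement of the result

We keep the notation of §1. Let $\mathbf{Aut}(\underline Y)$ be the group scheme of automorphisms that respect the action of $B$ and, if present, the polarization. It is of finite type over $k$. The following statement comprises both parts of [9], Theorem 2.1.2.

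**2.1.1.** *Theorem. — In the non-polarized and in the polarized case, with $w=w(\underline Y)$,*
$$\dim\mathbf{Aut}(\underline Y)=\dim(\mathfrak u\cap\mathfrak q)=\dim(\mathbb X)-\ell(\dot w).$$

### 2.2. Additive equations

**2.2.1.** *Lemma. — Let $H$ and $H'$ be finite dimensional $k$-vector spaces. Let $f\colon H\to H'$ be $\sigma$-linear and surjective, and let $g\colon H\to H'$ be linear. Then the closed subset $\{x\in H\mid f(x)=g(x)\}$ has dimension $\dim\operatorname{Ker}(f)$.*

*Proof.* A basis of $\operatorname{Ker}(f)$ and preimages of a basis of $H'$ together form a basis of $H$. In the corresponding coordinates $s_1,\dots,s_m,t_1,\dots,t_n$, the equations are
$$t_i^p=g_i(s,t)\qquad(i=1,\dots,n),$$
with linear forms $g_i$. They allow us to lower the total degree of any monomial divisible by some $t_i^p$. The coordinate ring is therefore a finite $k[s_1,\dots,s_m]$-module, and the dimension is at most $m$. It is at least $m$, because the set contains $0$ and is defined by $n$ equations in $\mathbb A^{m+n}$. ∎

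We shall apply this to
$$E:=\{x\in\mathfrak g\mid xF=Fx,\ xV=Vx\}.$$
This is a closed subgroup of the additive group $\mathfrak g$, but in general not a $k$-subspace.

**2.2.2.** *Lemma. — We have $\dim\mathbf{Aut}(\underline Y)=\dim(E)$.*

*Proof.* Let $A\subset\mathrm{GL}_{B_k}(N)$ be the reduced closed subgroup of elements that commute with $F$ and $V$ and, in the polarized case, preserve $\phi$. For perfect fields $K\supset k$, Dieudonné theory gives bijections $\mathbf{Aut}(\underline Y)(K)\cong A(K)$, natural in $K$. Such points determine the dimension of a $k$-scheme of finite type: it is the least $d$ such that each of them comes from a perfect subextension of transcendence degree at most $d$. Hence $\dim\mathbf{Aut}(\underline Y)=\dim(A)$, as already noted in [16].

The algebraic groups $A$ and $E$ are equidimensional, so it suffices to show that they have isomorphic non-empty open subsets. In the non-polarized case, $A$ is itself open in $E$.

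In the polarized case, let $\Omega\subset\operatorname{End}_{B_k}(N)$ be the open set where $1+x$ is invertible. As $p\neq2$, the Cayley transform
$$c(x)=(1-x)(1+x)^{-1}$$
is an involution of $\Omega$, with $c(0)=1$. It preserves the property of commuting with $F$ and $V$. Moreover, $c(x)$ preserves $\phi$ if and only if
$$\phi\big((1-x)m,(1-x)n\big)=\phi\big((1+x)m,(1+x)n\big)\qquad\text{for all }m,n\in N,$$
and this is equivalent to (1.2.1.1). Thus $c$ identifies $E\cap\Omega$ with $A\cap\Omega$. ∎

### 2.3. The rank computation

**2.3.1.** Consider the $k$-vector space
$$\mathfrak s:=\{x\in\mathfrak g\mid xL\subset L\ \text{ and }\ xC_j\subset C_j\text{ for all }j\}.$$
It contains $E$. Its elements preserve $M$, which is one of the $C_j$.

For $Z=L$ or $Z=M$, let $\mathfrak h_Z$ be the $k$-vector space of pairs
$$(y,z)\in\operatorname{End}_{B_k}(Z)\times\operatorname{End}_{B_k}(N/Z)$$
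such that $y$ preserves each $C_j\cap Z$ and $z$ preserves each $(C_j+Z)/Z$. In the polarized case $\phi$ pairs $Z$ with $N/Z$, and we also require
$$\phi(ya,b)+\phi(a,zb)=0\qquad\text{for all }a\in Z,\ b\in N/Z. \tag{2.3.1.1}$$
Taking the maps induced on $Z$ and on $N/Z$ defines a linear map $\operatorname{gr}_Z\colon\mathfrak s\to\mathfrak h_Z$.

Write $\bar F\colon N/L\to M$ and $\bar V\colon N/M\to L$ for the bijections induced by $F$ and $V$.

**2.3.2.** *Lemma. — The rule $\theta(y,z)=(\bar Fz\bar F^{-1},\,\bar V^{-1}y\bar V)$ defines a $\sigma$-linear bijection $\theta\colon\mathfrak h_L\to\mathfrak h_M$, and*
$$E=\{x\in\mathfrak s\mid\theta(\operatorname{gr}_Lx)=\operatorname{gr}_Mx\}.$$

*Proof.* Both $\bar F$ and $\bar V^{-1}$ are $\sigma$-linear and commute with $B$. So $\theta$ is a $\sigma$-linear bijection between the spaces of all pairs of $B_k$-endomorphisms. We check that it matches the conditions defining $\mathfrak h_L$ and $\mathfrak h_M$.

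The map $\bar F$ sends $(C_j+L)/L$ onto $F(C_j)$, and $\bar V^{-1}$ sends $C_j\cap L$ onto $V^{-1}(C_j)/M$. By (1.1.2.1), these images are *all* the members of the filtrations induced on $M$ and on $N/M$. Hence the conditions on filtrations correspond.

In the polarized case, put $(y',z')=\theta(y,z)$. For $n\in N/L$ and $b\in N/M$, the identity (1.1.1.1) gives
$$\phi(y'\bar Fn,b)+\phi(\bar Fn,z'b)=\epsilon\cdot\big(\phi(y\bar Vb,n)+\phi(\bar Vb,zn)\big)^p.$$
So the conditions (2.3.1.1) correspond as well.

Finally, for $x\in\mathfrak s$, the two components of the equation $\theta(\operatorname{gr}_Lx)=\operatorname{gr}_Mx$ say that $Fx=xF$ and that $xV=Vx$. ∎

**2.3.3.** *Lemma. — The map $\operatorname{gr}_L\colon\mathfrak s\to\mathfrak h_L$ is surjective, with kernel $\mathfrak u\cap\mathfrak q$.*

*Proof.* The submodules $L$ and $C_j$ are stable under $T$. By 1.2.1(c), each is a sum of weight spaces $N_\chi$. Let $L'$ be the sum of the weight spaces not contained in $L$. Then
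$$N=L\oplus L',\qquad C_j=(C_j\cap L)\oplus(C_j\cap L').$$
In the polarized case, $L=L^\perp$ contains exactly one of $N_\chi$ and $N_{-\chi}$ for each weight $\chi$, so $L'$ is isotropic too.

Given $(y,z)\in\mathfrak h_L$, let $x$ act as $y$ on $L$ and as $z$ on $L'\cong N/L$. Then $x$ preserves $L$ and every $C_j$. In the polarized case, (1.2.1.1) holds on $L\times L$ and $L'\times L'$ by isotropy. It holds on $L\times L'$ by (2.3.1.1), and on $L'\times L$ by $\epsilon$-symmetry. Thus $x\in\mathfrak s$ and $\operatorname{gr}_Lx=(y,z)$.

The kernel consists of those $x\in\mathfrak u$ that preserve every $C_j$, so it contains $\mathfrak u\cap\mathfrak q$. Conversely, let $x$ be in the kernel, and apply Lemma 1.1.3. If $C_j\subset C_{j-1}+L$, then $xC_j\subset C_{j-1}$ because $xL=0$. If $C_j\cap L\subset C_{j-1}$, then $xC_j\subset C_{j-1}$ because $xN\subset L$. So $xC_j\subset C_{j-1}$ for all $j\geq 1$. Hence $x$ preserves every refinement of the canonical filtration, and in particular $x\in\mathfrak q$. ∎

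**2.3.4.** *Proof of Theorem 2.1.1.* By Lemmas 2.3.2 and 2.3.3, the map $f=\theta\circ\operatorname{gr}_L\colon\mathfrak s\to\mathfrak h_M$ is $\sigma$-linear and surjective, with kernel $\mathfrak u\cap\mathfrak q$. The group $E$ is the locus where $f$ agrees with the linear map $\operatorname{gr}_M$. Lemmas 2.2.2, 2.2.1 and 1.2.3 now give, in turn,
$$\dim\mathbf{Aut}(\underline Y)=\dim(E)=\dim(\mathfrak u\cap\mathfrak q)=\dim(\mathbb X)-\ell(\dot w).\qquad ∎$$

## §3. The dimension of the strata

### 3.1. Moduli spaces of PEL type

**3.1.1.** Let $k=\overline{\mathbb F}_p$ with $p>2$. Fix PEL data with good reduction at $p$, as in [9], 3.1.1. Factors of all three types A, C and D are allowed. Let $O_{\mathcal B}$ be the order that is part of the data. Then $B=O_{\mathcal B}/pO_{\mathcal B}$ is a semi-simple $\mathbb F_p$-algebra with involution. Let $\mathcal A_0$ be the fibre over $k$ of the moduli scheme of [5], §5, for a sufficiently small level subgroup away from $p$.

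For $s\in\mathcal A_0(k)$, the $p$-kernel of the corresponding abelian variety is an object $\underline Y_s$ as in the polarized case of 1.1.1, with $\epsilon=-1$. The determinant condition fixes the isomorphism class of $(N,L,\phi)$, and with it the pair $(G,\mathbb X)$. By Grothendieck-Messing theory, deformations of $s$ are governed by lifts of the Hodge filtration to a $B$-stable Lagrangian direct summand. This gives the standard fact that $\mathcal A_0$ is smooth of pure dimension $\dim(\mathbb X)$.

**3.1.2.** Each orthogonal factor $G_i$ of $G$ corresponds to an isotypic component $N_i$ of the $B_k$-module $N$. Let $\delta(i)\in\mathbb Z/2\mathbb Z$ be the parity of the length of $(L\cap N_i)/(L\cap M\cap N_i)$. If there are no orthogonal factors, $\delta$ can be ignored. The Ekedahl-Oort stratum $\mathcal A_{0,\delta}(w)$ is the locus where $\underline Y_s$ has invariants $\delta$ and $w$.

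We quote the two results by which [9] passes from automorphism groups to strata. Both predate that paper, and neither involves the length function.

(a) (Moonen [8].) *If $s,t\in\mathcal A_0(k)$, then $\underline Y_s\cong\underline Y_t$ if and only if they have the same invariants $\delta$ and $w$.*

(b) (Wedhorn [16], in particular Theorem 6.10.) *For $s\in\mathcal A_0(k)$, the locus where the $p$-kernel with its additional structure is isomorphic to $\underline Y_s$ is locally closed. Each of its irreducible components has codimension $\dim\mathbf{Aut}(\underline Y_s)$ in $\mathcal A_0$.*

**3.1.3.** *Corollary. — Every irreducible component of a non-empty stratum $\mathcal A_{0,\delta}(w)$ has dimension $\ell(\dot w)$.*

*Proof.* Choose a $k$-valued point $s$ of the stratum. By (a), the stratum is the locus described in (b). Its components therefore have dimension $\dim(\mathbb X)-\dim\mathbf{Aut}(\underline Y_s)$, which equals $\ell(\dot w)$ by Theorem 2.1.1. ∎

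This is [9], Corollary 3.1.6, and it completes the proof of the theorem in the introduction.

### 3.2. Two examples

**3.2.1.** Take the non-polarized case with $B$ a finite field. Then $N=\bigoplus_iN_i$, where $i$ runs through the embeddings $B\to k$. Choose a basis $e_{i,1},\dots,e_{i,d}$ of $T$-eigenvectors in each $N_i$, ordered according to $\mathcal F_\bullet$. The space $\mathfrak u\cap\mathfrak q$ is spanned by elementary matrices, and
$$\dim\mathbf{Aut}(\underline Y)=\#\{(i,j',j)\mid j'<j,\ e_{i,j'}\in L,\ e_{i,j}\notin L\}.$$
These triples are the end points of the "du-tracks" counted in [9], §2.2. The example worked out there has four summands of dimension $4$, in which $L$ occupies the positions $\{3\}$, $\emptyset$, $\{1,4\}$ and $\{2,4\}$. The formula gives $1+0+2+1=4$, in agreement with the matrix calculation of [9].

**3.2.2.** Take the Siegel case, with $B=\mathbb F_p$ and $\dim(N)=2g$. Choose $T$-eigenvectors $e_1,\dots,e_{2g}$ adapted to $\mathcal F_\bullet$. Put
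$$J=\{j\mid e_j\notin L\},\qquad \nu(j)=\dim F(\mathcal F_j)=\#\big(J\cap\{1,\dots,j\}\big).$$
The set $J$ contains exactly one of $j$ and $2g+1-j$.

The root spaces of $\mathfrak u$ are indexed by the pairs $a\le b$ in $J$. The one indexed by $(a,b)$ maps $e_a$ to the line through $e_{2g+1-b}$, and $e_b$ to the line through $e_{2g+1-a}$. It lies outside $\mathfrak q$ exactly when $a+b\le2g$. For fixed $b$ this holds for $\nu(j)$ values of $a$, where $j=\min(b,2g+1-b)$. As $b$ runs through $J$, the index $j$ runs through $1,\dots,g$. Hence
$$\ell(\dot w)=\nu(1)+\cdots+\nu(g),$$
which is Oort's formula ([11], Theorem 1.2) for the dimension of a stratum in terms of its elementary sequence.
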